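\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\cg}{{\mathfrak{g}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[Einstein's equations from quantum connections]{Einstein's equations from the existence of a quantum Levi-Civita connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, quantum Riemannian geometry, central extension, bimodule connection, Einstein equations, quantum spacetime}
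\subjclass[2020]{Primary 58B32, 83C65, 53C25}

\begin{abstract}
We prove that the vacuum Einstein equations are the condition for a certain quantum Levi-Civita connection to exist. The exterior algebra of any pseudo-Riemannian manifold $(M,g)$ has a central extension by a 1-form $\theta'$, due to Majid, and there is exactly one way to adjoin a further 1-form so that $g$ extends to an invertible quantum metric. The standard such extension of $g$ has a quantum Levi-Civita connection if and only if $\Ric=0$. We solve the existence problem for every quantum metric on this calculus, obtaining among other cases the static vacuum equations in one dimension higher, and we show that the connection is unique whenever it exists. We then construct a calculus of classical dimension on the product of $M$ with the bicrossproduct quantum spacetime $[r,t]=\lambda r$, with a quantum metric that has a quantum Levi-Civita connection precisely when $M$ is a vacuum solution. All results are exact in the deformation parameter and require no symmetry of $M$.
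\end{abstract}
\maketitle

\section{Introduction}

In quantum Riemannian geometry \cite{BegMa} one fixes a differential calculus $(\Omega,\extd)$ on an algebra $A$ and a quantum metric $\cg\in\Omega^1\tens_A\Omega^1$, and looks for a torsion free bimodule connection that preserves $\cg$. The equations for this quantum Levi-Civita connection (QLC) are quadratic and need not have a solution. It has long been hoped that such rigidity has physical content. On the bicrossproduct spacetime $[r,t]=\lambda r$ of \cite{MaRue}, the existence of a quantum metric already forces curvature \cite{BegMa:cqg,MaTao}. General constraints at first order in $\lambda$ were found by Hawkins \cite{Haw} and by Beggs and Majid \cite{BegMa:poi}. The latter authors isolated an obstruction to the QLC and suggested that constraints of this kind might one day account for Einstein's equation; see also \cite{Ma:eme}.

A second line of work, due to Majid \cite{Ma:rec} and developed by Majid and Williams \cite{MaWil}, obtains the metric, the Laplacian and the Levi-Civita connection of a manifold as the cocycle of a central extension $\tilde\Omega$ of $\Omega(M)$. This produces the kinematics of general relativity from the Leibniz rule. It does not produce a field equation, since every metric defines an extension.

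We show that the two lines together do give the field equation. Let $(M,g)$ have any signature and dimension $n\ge2$, with Levi-Civita connection $D$ and Laplacian $\Delta$. The calculus $\tilde\Omega$ has no invertible quantum metric. One more 1-form $\theta$ is needed, and there is only one way to add it (Lemma~\ref{lemforced}). On the resulting calculus $\Omega$, quantum metrics correspond to operators
\[ L=\pm\ell^2(\Delta+2b\cdot D+2U),\]
where $\ell>0$ and $U$ are functions and $b$ is a 1-form. Our main result, Theorem~\ref{thmmain}, is that a QLC exists if and only if $Z=2\ell b-D\ell$ obeys
\begin{equation}\label{field}
\ell\,\Ric=DZ,\qquad Z\wedge D\ell=0,\qquad \ell\Delta\ell+(Z-D\ell)\cdot D\ell=0,
\end{equation}
and that it is then unique. No ansatz, reality condition or classical limit is imposed on the connection. In particular:
\begin{enumerate}
\item[(i)] For the standard quantum metric $L=\Delta$, a QLC exists if and only if $\Ric=0$.
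\item[(ii)] For formally self-adjoint $L$, a QLC exists if and only if $g-\ell^2dt^2$ is a vacuum spacetime. The conformal factor of the quantum metric becomes the lapse function.
\item[(iii)] For $\ell=1$, a QLC exists if and only if $\Ric=2Db$, the steady Ricci soliton equation.
\end{enumerate}
Here the forms are noncommutative but the functions commute. In Section~\ref{secspace} we transfer the result to noncommutative coordinate algebras, with calculi generated by the algebra and $\extd$:
\begin{enumerate}
\item[(iv)] For every $(M,g)$, the product of $M$ with the spacetime $[r,t]=\lambda r$ has an associative calculus of classical dimension and a quantum symmetric metric. This has a QLC if and only if $\Ric=0$ (Theorem~\ref{thmbic}).
\item[(v)] If $M$ has a proper homothety, the almost commutative spacetime $C^\infty(M)\rtimes\R$ has a static QLC if and only if $\Ric=0$ (Theorem~\ref{thmalm}). Cones give Einstein's equation with a cosmological constant. The study of connections on almost commutative spacetimes was proposed at the end of \cite{MaWil}.
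\end{enumerate}

The closest earlier result is in \cite{Ma:alm}. There Majid constructs a torsion free bimodule connection on $\tilde\Omega^1$ for every $M$, and finds that its braiding squares to the identity only in the Einstein case. That is an additional condition on one chosen connection, for a degenerate pairing. In our result the field equation is equivalent to the existence of any QLC at all. General existence theorems such as \cite{BGL,MesRen} concern centred bimodules, $\theta$-deformations or a Hermitian version of metric compatibility, and do not lead to a field equation. We know of no earlier identification of the obstruction to a QLC with Einstein's equation for an arbitrary metric.

The proof regards tensors over $\Omega^1$ as functions on infinitesimal paths in $M$, each step lying in the Laplace neighbourhood of Kock \cite{Kock}. The order of vanishing of these functions filters the quadratic equation for the braiding into five levels. Level 0 forces the braiding to begin with the flip. At each later level the Koszul formula solves one half of the equation and the other half is an obstruction. At level 2 the obstruction is (\ref{field}), and at the remaining levels it vanishes.

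\section{Preliminaries}

A differential graded algebra (DGA) $\Omega$ over $A=\Omega^0$ is {\em standard} if it is generated by $A$ and $\extd A$. A {\em quantum metric} is a bimodule map $\eps=(\ ,\ ):\Omega^1\tens_A\Omega^1\to A$ with an inverse $\cg=\cg^1\tens\cg^2$, meaning that $(\omega,\cg^1)\cg^2=\omega=\cg^1(\cg^2,\omega)$. Then $\cg$ is central. It is {\em quantum symmetric} if $\wedge\cg=0$. A {\em bimodule connection} is a map $\nabla:\Omega^1\to\Omega^1\tens_A\Omega^1$ together with a bimodule endomorphism $\sigma$ of $\Omega^1\tens_A\Omega^1$ such that
\[ \nabla(f\omega)=\extd f\tens\omega+f\nabla\omega,\qquad \nabla(\omega f)=(\nabla\omega)f+\sigma(\omega\tens\extd f).\]
It is a {\em QLC} if $\wedge\nabla=\extd$, if $\nabla\cg:=(\nabla\tens\id+(\sigma\tens\id)(\id\tens\nabla))\cg=0$, and if
\begin{equation}\label{sigeq}
\wedge(\id+\sigma)=0,\qquad (\sigma\tens\id)(\id\tens\sigma)(\cg\tens\omega)=\omega\tens\cg\quad\forall\omega\in\Omega^1.
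\end{equation}
For a standard DGA, (\ref{sigeq}) follows on applying the first two conditions to $\omega f$ and to $\cg f=f\cg$, so this is the usual definition \cite{BegMa}. For other DGAs we keep (\ref{sigeq}) as part of the definition.

\subsection{Inner calculi}

Suppose that $\extd=[\theta,\ \}$ is the graded commutator with a 1-form. The following description is familiar from \cite{Ma:gra}.

\begin{lemma}\label{leminner} If a bimodule map $\sigma$ obeys (\ref{sigeq}) then $\nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)$ is a QLC. On any DGA, two QLCs with the same $\sigma$ differ by a bimodule map $\gamma:\Omega^1\to\Omega^1\tens_A\Omega^1$ with
\begin{equation}\label{gameq} \wedge\gamma=0,\qquad (\gamma\tens\id+(\sigma\tens\id)(\id\tens\gamma))\cg=0.\end{equation}
\end{lemma}
\begin{proof} The Leibniz rules follow from $\extd f=\theta f-f\theta$. By (\ref{sigeq}), $\wedge\nabla\omega=\theta\omega+\omega\theta$ and $\nabla\cg=\theta\tens\cg-(\sigma\tens\id)(\id\tens\sigma)(\cg\tens\theta)=0$. The last statement follows by subtraction.
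\end{proof}

\subsection{The central extension and its completion}

From now on $A=C^\infty(M)$, with $(M,g)$ connected of dimension $n\ge2$. We write $Df$ for the classical differential, $\xi\cdot\zeta$ for the inner product of classical 1-forms, $\Delta=g^{ij}D_iD_j$ on all tensor fields, and $\rho=\Ric$. Thus
\begin{equation}\label{bochner} \Delta Df=D\Delta f+\rho(Df).\end{equation}
Scalars are real. All proofs apply unchanged to the complexified calculi and metrics, so that $\lambda$ in Section~\ref{secspace} may be imaginary.

The Riemannian codifferential defines a flat central extension of $\Omega(M)$ \cite[Thm 3.12]{Ma:rec}, recalled in \cite[Sec.~2]{MaWil}. This is a DGA $\tilde\Omega$, equal to $\Omega(M)\oplus\theta'\Omega(M)$ as a left module, in which $\theta'$ is graded-central, $\theta'^2=\extd\theta'=0$ and $\tilde\Omega/\langle\theta'\rangle=\Omega(M)$. The corrections to the product and differential are natural in $g$ and scale as $g^{-1}$. After a change of sign of $\theta'$, they give
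\begin{equation}\label{ito} \omega f=f\omega+(\omega\cdot Df)\theta',\qquad \extd f=Df+\tfrac12(\Delta f)\theta',\qquad \omega\in\Omega^1(M).\end{equation}
We define $\Omega$ by adjoining a 1-form $\theta$ with
\[ \theta\eta-(-1)^{|\eta|}\eta\theta=\extd\eta\quad(\eta\in\tilde\Omega),\qquad \theta^2=0,\]
and we extend $\extd$ as $[\theta,\ \}$. The first relation defines an Ore extension, in which $\theta^2$ is central because $\extd^2=0$. Hence $\Omega=\tilde\Omega\oplus\tilde\Omega\theta$, and $\Omega^k$ is the module of sections of a bundle of rank $\binom{n+2}{k}$. The next lemma shows that the bimodule $\Omega^1$ is forced on us.

\begin{lemma}\label{lemforced} (1) $\tilde\Omega^1$ has no quantum metric.

(2) Let $V\supset\tilde\Omega^1$ be a bimodule with $V/\tilde\Omega^1\cong A$, having a quantum metric that restricts to $g^{-1}$ on $\Omega^1(M)$. Then $V\cong\Omega^1$ by an isomorphism fixing $\tilde\Omega^1$.
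\end{lemma}
\begin{proof} (1) Let $\omega,\eta\in\tilde\Omega^1$ have classical parts $\omega_0,\eta_0$. For any bimodule pairing, the identity $(\omega f,\eta)=(\omega,f\eta)$ reads
\[ (\omega_0\cdot Df)(\theta',\eta)=-(\eta_0\cdot Df)(\omega,\theta').\]
At a given point choose $Df\ne0$ orthogonal to $\eta_0$, and then $\omega$ with $\omega_0\cdot Df\neq0$. This gives $(\theta',\eta)=0$ for all $\eta$.

(2) The metric identifies $V$ with its dual, so there is $\theta\in V$ with $(\theta',\theta)=-1$ and $(\omega,\theta)=0$ for classical $\omega$. By (1), the map $(\theta',\ )$ factors through $V/\tilde\Omega^1$, which is therefore generated by $\theta$. Now $[\theta,f]\in\tilde\Omega^1$ and $(\omega,[\theta,f])=-(\omega f,\theta)=\omega\cdot Df$. Hence $f\mapsto[\theta,f]-\extd f$ is a derivation with values in $A\theta'$. It has the form $(\xi\cdot Df)\theta'=[\xi,f]$ for a classical 1-form $\xi$, and we replace $\theta$ by $\theta-\xi$.
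\end{proof}

\section{Quantum metrics on the completed calculus}

Let $W=\R\oplus T^*M\oplus\R p$ be the bundle of commutative algebras generated by the components $u^i$ of a tangent vector, subject to
\[ u^iu^j=g^{ij}p,\qquad u^ip=0,\qquad p^2=0.\]
This is the algebra of functions on the Laplace neighbourhood \cite{Kock}. Let $\int_u$ denote the coefficient of $p$. The fibres carry the nondegenerate symmetric form
\[ \langle F,G\rangle=-\int_uF(u)G(-u),\]
with which $W$ is the standard tractor bundle \cite{BEG} in the scale $g$. The operator
\[ T_u=1+u^iD_i+\tfrac12p\Delta\]
takes tensor fields to $W$-valued tensor fields and respects products and contractions. We identify $\Omega^1$ with $\Gamma(W)$ as a left module by $\theta=1$, $\omega=\omega_iu^i$ and $\theta'=p$. By (\ref{ito}), the right action of $f$ is multiplication by $T_uf$. The values of the $T_uf$ span $W$, so $\Omega^1=A\theta A$.

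Take further copies $(v,q)$ and $(w,p_w)$ of the variables $(u,p)$. We identify the tensor powers of $\Omega^1$ over $A$ with $\Gamma(W^{\tens k})$ by
\[ F\tens G=F(u)\,T_uG(v),\qquad F\tens G\tens H=F(u)\,T_u\big(G(v)\,T_vH(w)\big),\]
and so on. These maps are well defined because $T_u$ respects products, and they are isomorphisms because they are unitriangular in local frames. The right action of $f$ is multiplication by $T_uT_vf$, respectively $T_uT_vT_wf$. The substitution $v=-u$, which always includes $q=p$, gives
\begin{equation}\label{back} T_uT_vH|_{v=-u}=H-u^iu^jD_iD_jH+p\Delta H=H\end{equation}
for every tensor field $H$.

Give $u,v,w$ {\em weight} 1 and $p,q,p_w$ weight 2. A left module map $S$ between tensor powers is a bundle map, so it is a sum of components $S_k$ raising weight by $k$. We write $S=O(k)$ if $S_j=0$ for $j<k$, and then call $S_k$ the leading term. As $T_u=1+O(1)$, tensor products of bimodule maps respect these orders and leading terms. We write $\id\tens S$ for the tensor product over $A$, and use leg notation such as $S_{23}$ for the pointwise action on $W^{\tens k}$.

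\begin{lemma}\label{lemtens} If $S=O(k)$ is a bimodule endomorphism of $\Omega^1\tens_A\Omega^1$ then
\[ \id\tens S=(T_uS)_{23},\qquad S\tens\id=S_{12}+O(k+2).\]
\end{lemma}
\begin{proof} The first formula is $T_u(S\Phi)=(T_uS)(T_u\Phi)$. The map $S\tens\id$ sends $\Phi\,T_uT_vH$ to $(S\Phi)\,T_uT_vH$. Let $H$ run over a homogeneous local frame of $W$ with $DH=0$ at a given point. There $T_uT_vH=(1+C)H$ with $C=O(2)$, and $S\tens\id=(1+C)S_{12}(1+C)^{-1}$.
\end{proof}

Let $\tau$ be the pointwise flip of $W\tens W$. It needs a Ricci correction to become a bimodule map.

\begin{proposition}\label{props} There is an involutive algebra automorphism $s$ of $W\tens W$ with
\[ s(u^i)=v^i-\tfrac12q\rho^i{}_ju^j,\qquad s(v^i)=u^i+\tfrac12p\rho^i{}_jv^j,\]
and $s=\tau$ on homogeneous elements of weight other than 1. It is a bimodule map. Its fixed space is $\ker\wedge$, which is generated as a bimodule by $\theta\tens\theta$ and $\theta\tens\theta'+\theta'\tens\theta$.
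\end{proposition}
\begin{proof} We have $s(u^i)s(u^j)=g^{ij}q$ and $s(v^i)s(v^j)=g^{ij}p$, so the relations are preserved with $s(p)=q$, $s(q)=p$. In $s(u^i)s(v^j)=v^iu^j$ the two terms $\pm\frac12pq\rho^{ij}$ cancel, and in higher weights there is no room for a correction. One checks $s^2=\id$ on generators. By (\ref{bochner}),
\begin{align*} T_uT_vf=f&+(u^i+v^i+\tfrac12p\rho^i{}_jv^j)D_if+\big(u^iv^j+\tfrac12g^{ij}(p+q)\big)D_iD_jf\\
&+\tfrac12(qu^i+pv^i)D_i\Delta f+\tfrac14pq\Delta^2f.\end{align*}
Each term is fixed by $s$, so $s$ commutes with the right action. The five derivatives of $f$ that occur can be prescribed independently at a point. Thus the bimodule generated by $\theta\tens\theta=1$ and $\theta\tens\theta'+\theta'\tens\theta=p+q$ is spanned by
\[ 1,\quad u^i+v^i+\tfrac12p\rho^i{}_jv^j,\quad u^iv^j+u^jv^i,\quad p+q,\quad qu^i+pv^i,\quad pq.\]
This is the fixed space of $s$, of rank $\binom{n+3}{2}$. It lies in $\ker\wedge$ since $\theta^2=\extd\theta'=0$, and $\ker\wedge$ has the same rank.
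\end{proof}

\begin{proposition}\label{propmet} (1) The quantum metrics on $\Omega$ are the maps
\[ \eps(\Phi)=-\int_u\phi(u)\Phi(u,-u),\qquad \phi=\phi_0(1+b_iu^i+Up),\quad \phi_0=\pm\ell^2,\]
where $\ell>0$, $b$ and $U$ are arbitrary. We have $-2(\theta f,\theta)=\phi_0(\Delta+2b\cdot D+2U)f=Lf$.

(2) The {\em standard} metric $\eps_0$, given by $\phi=1$, restricts to $g^{-1}$ on $\Omega^1(M)$ and has inverse $\cg_0=g_{ij}u^iv^j-p-q$.

(3) The metric is quantum symmetric if and only if $b=2a$, where $a=D\ell/\ell$.
\end{proposition}
\begin{proof} By (\ref{back}), $\eps_0$ is a bimodule map and $\eps_0\tens\id$ acts pointwise. The element $\cg_0$ is parallel. It is annihilated by $u^i+v^i$, by $u^iv^j+\frac12g^{ij}(p+q)$ and by all elements of weight at least 3, so $\cg_0T_uT_vH=\cg_0H$. The two conditions for an inverse therefore reduce to
\[ -\int_uF(u)\cg_0(-u,w)=F(w),\qquad -\int_v\cg_0(u,v)F(-v)=F(u),\]
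which hold. The restriction to $\Omega^1(M)$ is immediate. This proves (2).

Any other quantum metric is $\eps_0(\psi\tens\id)$ for a bimodule automorphism $\psi$ of $\Omega^1$. As $\Omega^1=A\theta A$, the map $\psi$ is multiplication by the invertible element $\phi=\psi(\theta)$. This proves (1). The inverse is $(\id\tens\psi^{-1})\cg_0$. Since $u^i\cg_0=-v^i\cg_0=pv^i-qu^i$, it has the form
\[ \cg=T_u(\phi^{-1})(v)\,\cg_0=\phi_0^{-1}\big(\cg_0+(b_i-2a_i)(pv^i-qu^i)+c\,pq\big)\]
for some function $c$. Now (3) follows from Proposition~\ref{props}.
\end{proof}

We also need reversal of paths. Put $F^*=T_uF(v)|_{v=-u}$. By (\ref{back}), $(f\theta h)^*=h\theta f$, so $*$ is a linear involution exchanging the left and right actions. Its leading term is $F(u)\mapsto F(-u)$. We extend it to tensor powers by reversing the order of the factors. It fixes $\theta$ and $\theta'$, so it preserves $\ker\wedge$. Moreover $(f\theta h,h'\theta f')=-\frac12fL(hh')f'$, whence
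\begin{equation}\label{rev} (F,G)=(G^*,F^*)\end{equation}
for every quantum metric.

\section{Quantum Levi-Civita connections and the field equations}

Fix a quantum metric. For a bimodule endomorphism $\sigma$ of $\Omega^1\tens_A\Omega^1$, define its rotation $\hat\sigma$ by $(\eps\tens\id)(\id\tens\hat\sigma)=(\id\tens\eps)(\sigma\tens\id)$. Explicitly,
\[ \hat\sigma(F\tens G)=\cg^1\tens(\id\tens\eps)\big(\sigma(\cg^2\tens F)\tens G\big).\]
On pairing its last factor with an arbitrary 1-form, the second equation of (\ref{sigeq}) becomes $\sigma\hat\sigma=\id$. These are bundle maps, so it is equivalent to $\hat\sigma\sigma=\id$, that is, to the vanishing of
\[ \Theta(\sigma)=(\eps\tens\id)\big(\id\tens(\hat\sigma\sigma-\id)\big)=(\id\tens\eps)(\sigma\tens\id)(\id\tens\sigma)-\eps\tens\id.\]
We call $\sigma$ {\em admissible} if $\wedge(\id+\sigma)=0$ and $\sigma=\tau+O(1)$. For example, $s$ is admissible. Let $E=\cg_0\eps_0\in{\rm End}(W\tens W)$, so that $E\cg_0=(n+2)\cg_0$.

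\begin{lemma}\label{lemlead} Every solution of (\ref{sigeq}) is admissible.
\end{lemma}
\begin{proof} Write $\sigma-s=X+O(k+1)$ with $X$ of weight $k\le0$. We must show that $X=0$. As $\sigma-s$ has image in $\ker\wedge$, the image of $X$ is fixed by $\tau$. As $\sigma-s$ commutes with every $T_uT_vf$, the map $X$ commutes with multiplication by $z^i=u^i+v^i$. Put $e^i=u^i-v^i$. We have
\[ z^iz^j=u^iv^j+u^jv^i+g^{ij}(p+q),\qquad e^iz^j=u^iv^j-u^jv^i+g^{ij}(p-q).\]
It follows that $1$, $\cg_0$ and the $e^i$ generate $W\tens W$ under multiplication by the $z^i$, and that polynomials in $z$ of degree at most 2 embed in $W\tens W$.

If $\zeta$ is a nonzero complex null covector then $(\zeta_iz^i)(\zeta_je^j)=0$. Now $X(\zeta_je^j)$ is a polynomial in $z$ of degree at most 1 annihilated by $\zeta_iz^i$, so it vanishes. Null covectors span, hence $X(e^i)=0$. The element $X(\cg_0)$ is symmetric, of weight at most 2 and annihilated by all the $z^i$. For symmetric $h$,
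\[ z^k\big(h_{ij}u^iv^j+c(p+q)\big)=(h^k{}_j+c\delta^k_j)(pv^j+qu^j),\]
so $X(\cg_0)$ is a multiple of $\cg_0$. Also $X(1)$ is a multiple of 1. Thus $X=0$ if $k<0$, while if $k=0$ then $X=x(1+\tau)+x'E$ for functions $x,x'$.

At leading order, rotation fixes $\tau$ and exchanges $1$ and $E$. The weight 0 part of $\hat\sigma\sigma=\id$ is therefore
\[ \big((1+x)\tau+x'+xE\big)\big((1+x)\tau+x+x'E\big)=1.\]
Applied to $e^i$ this gives $x'=x$. Applied to $1$ and $\cg_0$ it then gives $(1+2x)^2=1$ and $(1+(n+4)x)^2=1$. Hence $x=0$.
\end{proof}

We identify the bundle map $F(u)G(v)H(w)\mapsto\phi_0\langle PF,G\rangle\,QH$ with $P_1Q_2\in{\rm End}(W\tens W)$. In this way $\Theta(\sigma)$ is a section of ${\rm End}(W\tens W)$, with homogeneous components $\Theta_k$, $k\le 4$. Let $\top$ denote the adjoint for $\langle\ ,\ \rangle$, taken in the first factor only. The words {\em self-adjoint} and {\em skew} will refer to $\top$. For index calculations we use an orthonormal basis of the complexified fibre of $W$, and write $(P_1Q_2)_{bc;ad}=P_{bc}Q_{ad}$.

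\begin{lemma}\label{lemkos} Let $\sigma$ be admissible and $k\ge1$.

(1) If $\sigma'=\sigma+X+O(k+1)$ is admissible, with $X$ of weight $k$, then $\Theta(\sigma')=\Theta(\sigma)+X+X^\top+O(k+1)$. Moreover, $X+X^\top=0$ only if $X=0$.

(2) If $\Theta(\sigma)=O(k)$ and $\Theta_k$ is self-adjoint, then there is an admissible $\sigma'$ with $\Theta(\sigma')=O(k+1)$.
\end{lemma}
\begin{proof} (1) We have $\tau X=X$. Moving the flips to the left, the leading change in $(\sigma\tens\id)(\id\tens\sigma)$ is $\tau_{12}\tau_{23}(X_{13}+X_{23})$, which gives the formula. For self-adjoint $S$, the equations $\tau X=X$, $X+X^\top=S$ have a unique solution, given by the Koszul formula
\begin{equation}\label{kos} X_{bc;ad}=\tfrac12(S_{bc;ad}+S_{ac;bd}-S_{ab;cd}).\end{equation}

(2) The bimodule map $\hat\sigma\sigma-\id$ is $O(k)$ with leading term $\Theta_k^\top=\Theta_k$. Rotation and left composition with $s$ take bimodule maps that are $O(k)$ to others. On the four indices of the leading term they act as a 4-cycle and a transposition of two neighbours in that cycle, and these generate all permutations. So there is a bimodule map $X'=O(k)$ whose leading term is (\ref{kos}) with $S=-\Theta_k$. Take $\sigma'=\sigma+\frac12(\id+s)X'$.
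\end{proof}

It remains to compute the skew parts. For a covector $\xi$, let $N(\xi)=\xi_iN^i\in{\rm End}(W)$ be multiplication by $\xi_iu^i$, and let $J$ be multiplication by $p$. Then $J$ is self-adjoint, while
\[ N(\xi)_{ab}=p_a\xi_b-\xi_ap_b,\qquad (N(\xi)N(\zeta))_{ab}=-(\xi\cdot\zeta)p_ap_b.\]
The skew elements of ${\rm End}(W)$ of positive weight are the $N(\xi)$, and the elements of weight 2 are the multiples of $J$. Define
\[ y(\xi)=(E-\tau)N(\xi)_2,\qquad B(\xi\tens\zeta)=[N(\zeta)_1,y(\xi)]=-[N(\zeta)_2,y(\xi)],\]
where the last equality holds because $\tau$ and $E$ commute with $N(\zeta)_1+N(\zeta)_2$. In components $y(\xi)_{bc;ad}=\delta_{ab}N(\xi)_{cd}-\delta_{ac}N(\xi)_{bd}$, so $y(\xi)$ is skew, and
\begin{equation}\label{B}
\begin{split} B(\xi\tens\zeta)_{bc;ad}={}&N(\zeta)_{bc}\,p_a\xi_d-N(\xi)_{bc}\,\zeta_ap_d+(\zeta_b\xi_c-\xi_b\zeta_c)p_ap_d\\ &-(\xi\cdot\zeta)(\delta_{ab}p_c-\delta_{ac}p_b)p_d.\end{split}
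\end{equation}
With $N=N(\xi)$ we also have $(y(\xi)^2)_{bc;ad}=\delta_{ab}(N^2)_{cd}+N_{ab}N_{cd}+N_{bc}N_{ad}$. The Pl\"ucker relation $N_{ab}N_{cd}-N_{ac}N_{bd}=-N_{bc}N_{ad}$ then gives
\begin{equation}\label{ysq} y(\xi)^2-(y(\xi)^2)^\top=B(\xi\tens\xi).\end{equation}

\begin{proposition}\label{propobs} Let $\sigma$ be admissible. Then $\Theta(\sigma)=O(1)$ and $\Theta_1$ is self-adjoint. If $\Theta_1=0$ then the skew part of $\Theta_2$ is
\begin{equation}\label{obs} \big(D_j(b_i-a_i)-\tfrac12\rho_{ij}\big)N^i_1N^j_2+B(h),\qquad h=a\tens(b-a)+\frac{DD\ell}{2\ell}.\end{equation}
This vanishes if and only if the field equations (\ref{field}) hold.
\end{proposition}
\begin{proof} It is convenient to use also the bimodule map
\[ \CD(\sigma)=\Theta(\sigma)(\id\tens\sigma^{-1})=(\id\tens\eps)(\sigma\tens\id)-(\eps\tens\id)(\id\tens\sigma^{-1}).\]

(i) We first compute $\Theta^0$, the value of $\Theta(s)$ for the standard metric. Apply $\CD(s)$ to $\Phi\tens\theta=\Phi(u,v)$. The first term is $-\int_v(s\Phi)(u,v)$. The second is obtained by applying $T_us$ in the variables $v,w$, setting $v=-u$ and taking $-\int_u$. The contributions of $\tau$ to the two terms cancel. The contribution of $s-\tau$ is, modulo $O(3)$,
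\[ \xi_iu^i\mapsto\tfrac12\rho(\xi)_iu^i,\qquad \xi_iu^i\zeta_jv^j\mapsto\tfrac12\rho(\xi,\zeta)p,\]
and zero on the other monomials. These are the values at $H=1$ of
\[ F(u)G(v)H(w)\mapsto-\tfrac12\rho_{ij}\langle N^iF,H\rangle N^jG.\]
This map, like the leading term of any bimodule map, intertwines multiplication by $u^i+v^i+w^i$ with $N^i$. Such maps are determined by their values at $H=1$. Hence
\[ \Theta^0=-\tfrac12\rho_{ij}N^i_1N^j_2+O(3).\]

(ii) Write $s\sigma=1+Y+Y'+O(3)$ with $Y,Y'$ of weights $1,2$. Then $\tau Y=Y$. We use Lemma~\ref{lemtens} and move the flips to the left. Modulo $O(3)$, the map $(\id\tens\eps)(\sigma\tens\id)(\id\tens\sigma)$ is the sum of the contribution $\Theta^0$ of (i) and of
\[ (\eps_0)_{12}\;(T_w\phi)(u)\,(1+Y_{13}+Y'_{13})(1+Y_{23}+Y'_{23}+N^i_1D_iY_{23}).\]
Here, for some function $c$,
\[ (T_w\phi)(u)=\phi(u)+\phi_0\big(2N(a)_3+2N(b)_1N(a)_3+D_jb_i\,N^i_1N^j_3+cJ_3\big)+O(3).\]
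Under our identification, $\phi_0(\eps_0)_{12}P_1P'_2Q_3$ corresponds to $(P'^\top P)_1Q_2$. Subtracting $\eps\tens\id=(\eps_0)_{12}\,\phi(u)$, we find
\[ \Theta_0=0,\qquad \Theta_1=2N(a)_2+Y+Y^\top.\]
So $\Theta_1$ is self-adjoint. By the uniqueness in (\ref{kos}), it vanishes exactly when
\[ Y=-(1+\tau-E)N(a)_2=-N(a)_2+y,\qquad y=y(a).\]

(iii) Assume this. In weight 2, the terms $Y'+Y'^\top$, $cJ_2$ and $2N(a)_2(Y+Y^\top)$ are self-adjoint. The terms $\Theta^0_2$ and $D_jb_i\,N^i_1N^j_2$ are skew. Three groups of terms remain. The first is
\[ 2N(b)_1N(a)_2+N(b)_1Y+Y^\top N(b)_1=B(a\tens b).\]
The second comes from $Y_{13}Y_{23}$ and equals $N(a)_2^2+[N(a)_2,y]-(y^2)^\top$. By (\ref{ysq}) its skew part is $-B(a\tens a)+\frac12B(a\tens a)$. The third is
\[ (D_iY^\top)N^i_1=-D_ia_j\,N^i_1N^j_2-y(D_ia)N^i_1,\]
with skew part $-D_ia_jN^i_1N^j_2+\frac12B(Da)$. Since $Da$ is symmetric and $Da+a\tens a=DD\ell/\ell$, the skew parts add up to (\ref{obs}).

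(iv) Suppose that (\ref{obs}) vanishes. Pair both indices of the second factor with $1\in W$. This kills $N^j_2$, and by (\ref{B}) it takes $B(\xi\tens\zeta)$ to $\zeta\wedge\xi+(\xi\cdot\zeta)\,1\wedge p$ in $\Lambda^2W$. So $h$ is symmetric and traceless. For such $h$, (\ref{B}) gives $B(h)=h_{ij}N^i_1N^j_2$. Thus (\ref{obs}) vanishes if and only if
\[ a\wedge b=0,\qquad \Delta\ell+2(b-a)\cdot D\ell=0,\qquad \rho=2D(b-a)+2h.\]
As $Z=D\ell+2\ell(b-a)$, these are the equations (\ref{field}).
\end{proof}

\begin{lemma}\label{lem3} If $\sigma$ is admissible and $\Theta(\sigma)=O(3)$ then $\Theta_3$ is self-adjoint.
\end{lemma}
\begin{proof} The map $\sigma^\dagger=*\,\sigma^{-1}*$ is admissible because $*$ preserves $\ker\wedge$. By (\ref{rev}),
\[ *\,\CD(\sigma)\,*=-\CD(\sigma^\dagger).\]
Hence $\Theta(\sigma^\dagger)=O(3)$. By Lemma~\ref{lemkos}(1), $\sigma^\dagger=\sigma+O(3)$, and the weight 3 components of $\Theta(\sigma)$ and $\Theta(\sigma^\dagger)$ have the same skew part. A skew element of weight 3 has the form $N(\xi)_1J_2$, and the corresponding part of $\CD$ is
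\[ F(u)G(v)H(w)\mapsto\phi_0\langle N(\xi)F,H\rangle JG.\]
On leading terms, conjugation by $*$ exchanges $F$ and $H$ and changes the sign of every variable. It therefore preserves the decomposition into self-adjoint and skew parts. The exchange and the change of signs each replace $N(\xi)$ by its negative, so the displayed map is fixed by conjugation. By the identity above it is also sent to its negative. Hence $\xi=0$.
\end{proof}

\begin{theorem}\label{thmmain} Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension at least 2. Take any quantum metric on $\Omega$, with parameters $\ell,b,U$, and put $Z=2\ell b-D\ell$.

(1) A QLC exists if and only if
\[ \ell\,\Ric=DZ,\qquad Z\wedge D\ell=0,\qquad \ell\Delta\ell+(Z-D\ell)\cdot D\ell=0.\]

(2) The equations (\ref{sigeq}) have at most one solution, and for this solution (\ref{gameq}) forces $\gamma=0$. In particular, the QLC is unique.

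(3) For the standard metric a QLC exists if and only if $\Ric=0$. It has $\sigma=\tau$ and
\[ \nabla\theta=\nabla\theta'=0,\qquad \nabla\omega=u^iv^jD_i\omega_j+\tfrac12p\,v^j\Delta\omega_j,\qquad\omega\in\Omega^1(M).\]
\end{theorem}
\begin{proof} (1) If a QLC exists then its $\sigma$ is admissible by Lemma~\ref{lemlead} and has $\Theta(\sigma)=0$. Proposition~\ref{propobs} gives the equations. Conversely, assume the equations, start from $\sigma=s$, and apply Lemma~\ref{lemkos}(2) for $k=1,2,3,4$ in turn. The required self-adjointness holds for $k=1,2$ by Proposition~\ref{propobs}, for $k=3$ by Lemma~\ref{lem3}, and for $k=4$ because every element of weight 4 is a multiple of $J_1J_2$. There are no higher weights, so we reach an admissible $\sigma$ with $\Theta(\sigma)=0$. Lemma~\ref{leminner} provides the QLC.

(2) Two solutions of (\ref{sigeq}) are admissible, and by Lemma~\ref{lemkos}(1) their difference has no nonzero leading term. The leading term of a solution of (\ref{gameq}) is a 3-tensor symmetric in its first two indices and antisymmetric in its last two, so it too vanishes.

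(3) Here $\ell=1$ and $Z=0$. If $\Ric=0$ then $s=\tau$, and step (i) of the proof of Proposition~\ref{propobs} shows that $\CD(\tau)$ vanishes on all $\Phi\tens\theta$. These generate as a right module, so $\sigma=\tau$. Then $\nabla F=T_uF(v)-F(v)$.
\end{proof}

For a flat fibre of dimension $m$, the warped product $g+\ell^2g_{\rm flat}$ is Ricci flat if and only if $\ell\,\Ric=mDD\ell$ and $\ell\Delta\ell+(m-1)D\ell\cdot D\ell=0$ \cite[Ch.~9]{Bes}. These are the equations (\ref{field}) with $Z=mD\ell$.

\begin{corollary}\label{corcases} (1) If $L$ is formally self-adjoint for the volume of $g$, then a QLC exists if and only if $g-\ell^2dt^2$ is Ricci flat on $M\times\R$.

(2) If the metric is quantum symmetric, then a QLC exists if and only if $g+\ell^2g_{\rm flat}$ is Ricci flat on $M\times\R^3$.

(3) If the metric restricts to $g^{-1}$ on $\Omega^1(M)$, then a QLC exists if and only if $\Ric=2Db$.
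\end{corollary}
\begin{proof} The three hypotheses say that $b=a$, $b=2a$ and $\phi_0=1$. They give $Z=D\ell$, $Z=3D\ell$ and $Z=2b$ respectively.
\end{proof}

\begin{example} Let $M$ be a spherically symmetric Riemannian 3-manifold, and let $L=\ell\Delta\ell$ with $\ell$ spherically symmetric. By Corollary~\ref{corcases}(1) and Birkhoff's theorem, a QLC exists only when $g-\ell^2dt^2$ is locally a Schwarzschild metric, of some mass $m\in\R$. It does exist for
\[ \ell^2=1-\frac{2m}{R},\qquad g=\ell^{-2}dR^2+R^2g_{S^2}.\]
No time direction was present in the data.
\end{example}

\section{Bicrossproduct and almost commutative quantum spacetimes}\label{secspace}

The DGA $\Omega$ is not standard, since $\theta$ is not generated by $\extd A$. We now obtain $\theta$ from the differential of a noncommuting coordinate. Throughout, $\lambda\ne0$ is a constant and $\Omega$ carries its standard metric.

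\subsection{A calculus of classical dimension}

Let $\hat A$ be the tensor product of $C^\infty(M)$ with the algebra generated by $r^{\pm1},t$ with $[r,t]=\lambda r$. Adjoin a central element $r^{\pm1}$ to $\Omega$. Then adjoin $t$ by the Ore relation
\[ [r^k\eta,t]=\lambda(k+|\eta|)r^k\eta,\qquad\eta\in\Omega,\]
and call the result $\hat\Omega$. The odd derivation $\del=\lambda^{-1}\theta'\del_r$ of $\Omega[r^{\pm1}]$ preserves $k+|\eta|$, so it extends to $\hat\Omega$ with $\del t=0$. As $\del^2=0$ and $\del\theta=0$, the map $\extd=[\theta,\ \}+\del$ makes $\hat\Omega$ a DGA, with
\[ \extd t=\lambda\theta,\qquad \theta'=\lambda\extd r.\]
It is standard, and $\hat\Omega^k=\hat A\tens_A\Omega^k$ has the classical rank $\binom{n+2}{k}$. Its relations include
\[ [\omega,f]=\lambda(\omega\cdot Df)\extd r,\qquad[\extd t,f]=\lambda\extd f,\qquad [\omega,t]=\lambda\omega,\]
and on $r,t$ alone it is the $\alpha$-calculus of \cite{MaTao,MaWil} with $\alpha=-1$. The pairing $r^2\eps_0$ commutes with $[\ ,t]$, so it extends to a quantum metric on $\hat\Omega$. Its inverse is quantum symmetric and equals
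\[ \hat\cg=r^{-2}\cg_0=r^{-2}(g-\extd r\tens\extd t-\extd t\tens\extd r)+O(\lambda).\]
So far there is no condition on $g$.

\begin{theorem}\label{thmbic} $(\hat\Omega,\hat\cg)$ has a QLC if and only if $\Ric=0$. The QLC is unique and is given on $F\in\Omega^1$ by
\[ \hat\nabla F=\nabla F+r^{-1}\kappa(F),\qquad \kappa(F)=\extd r\tens F+F\tens\extd r-\eps_0(\extd r\tens F)\cg_0,\]
with $\nabla$ as in Theorem~\ref{thmmain}(3).
\end{theorem}
\begin{proof} (i) An element of $\hat\Omega^1\tens_{\hat A}\hat\Omega^1$ commutes with $r$ if and only if it does not involve $t$. Hence $\Omega^1\tens_A\Omega^1$ is the subspace where $[r,\Phi]=0$ and $[\Phi,t]=2\lambda\Phi$, and every bimodule endomorphism preserves it. The braiding of a QLC therefore restricts to a solution of (\ref{sigeq}) for $(\Omega,\cg_0)$. By Lemma~\ref{leminner} and Theorem~\ref{thmmain}, $\Ric=0$ and this restriction is $\tau$. In the same way, the difference of two QLCs restricts on $\Omega^1$ to $r^{-1}\gamma$ with $\gamma$ a solution of (\ref{gameq}) over $A$, so it is zero.

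(ii) Let $\Ric=0$. Extend $\tau$ to an $\hat A$-bimodule map $\sigma$. The map $\kappa$ is an $A$-bimodule map, so $\hat\nabla$ extends to $\hat\Omega^1$ by the left Leibniz rule. It is torsion free since $\wedge\kappa=0$. It suffices to check the right Leibniz rule for $F\in\Omega^1$ and for generators of $\hat A$. For $f\in A$ it is that of $\nabla$. For $r$ it follows from $\tau(F\tens\extd r)=\extd r\tens F$. For $t$ we use $Ft=(t+\lambda)F$ to find
\begin{align*} \hat\nabla(Ft)-(\hat\nabla F)t&=\extd t\tens F+\lambda\hat\nabla F-2\lambda\nabla F-\lambda r^{-1}\kappa(F)\\ &=\lambda(\theta\tens F-\nabla F)=\sigma(F\tens\extd t).\end{align*}
Finally, with $\mu=\cg_0^1\tens\extd r\tens\cg_0^2$,
\begin{align*} (\kappa\tens\id)\cg_0&=\extd r\tens\cg_0+\mu-\cg_0\tens\extd r,\\ (\sigma\tens\id)(\id\tens\kappa)\cg_0&=\extd r\tens\cg_0+\cg_0\tens\extd r-\mu.\end{align*}
Hence $\hat\nabla\cg_0=2r^{-1}\extd r\tens\cg_0$ and $\hat\nabla(r^{-2}\cg_0)=0$.
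\end{proof}

\subsection{Almost commutative spacetimes}

Let $K$ be a vector field on $M$ with $\CL_Kg=2g$. By the naturality and scaling of the central extension, $\CL_K$ extends to a derivation of $\Omega$ with $\CL_K\theta'=2\theta'$ and $\CL_K\theta=0$. Let $\Omega_K$ be the Ore extension of $\Omega$ with
\[ [\eta,t]=\lambda(\CL_K-|\eta|)\eta.\]
Its degree 0 part is $C^\infty(M)\rtimes\R$, in which $[f,t]=\lambda K(f)$. Put $\theta'=\lambda\vartheta$, fix a constant $\beta\ne0$, and let $\extd$ be the graded commutator with $\theta+\frac{\beta}{2\lambda}\vartheta$. This element squares to zero and induces the previous $\extd$ on $\Omega$. We find
\[ \extd t=-\lambda\theta+\tfrac12\beta\vartheta,\qquad [\extd t,t]=\lambda(\beta\vartheta-\extd t),\qquad[\vartheta,t]=\lambda\vartheta.\]
The DGA is standard, since $\vartheta$ is generated by the commutators $[\extd f,h]$. It is a calculus of the almost commutative type introduced in \cite{Ma:alm}. For $M=\R^n$ and $K$ the Euler field, these are the relations of the covariant calculus \cite{Sit} on the bicrossproduct spacetime. As $\CL_K\cg_0=2\cg_0$, the standard metric extends to $\Omega_K$. It has $(\extd t,\extd t)=\beta$ and $(\extd f,\extd t)=O(\lambda)$, so it quantises $g+\beta^{-1}dt^2$. We call a connection {\em static} if it commutes with translations of $t$.

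\begin{theorem}\label{thmalm} $(\Omega_K,\cg_0)$ has a static QLC if and only if $\Ric=0$, and it then has exactly one.
\end{theorem}
\begin{proof} The translation invariant tensors are those not involving $t$. A static QLC therefore restricts to a QLC on $\Omega$, which determines it, and Theorem~\ref{thmmain} gives $\Ric=0$ and uniqueness. Conversely, if $\Ric=0$ then $\tau$ is an $A$-bimodule map commuting with $\CL_K$. It extends to a bimodule map over $C^\infty(M)\rtimes\R$ obeying (\ref{sigeq}), and Lemma~\ref{leminner} gives a static QLC.
\end{proof}

\begin{example} Let $(\Sigma,g_\Sigma)$ be any pseudo-Riemannian manifold of dimension $k\ge2$, and let $c\ne0$. The cone $c^{-1}dR^2+R^2g_\Sigma$ has the homothety $K=R\del_R$, and it is Ricci flat exactly when $\Ric_\Sigma=(k-1)c\,g_\Sigma$. So the almost commutative spacetime over the cone has a static QLC if and only if $\Sigma$ solves Einstein's equation with this cosmological term.
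\end{example}

\section{Conclusions and discussion}

A central extension of $\Omega(M)$ encodes a metric and its Levi-Civita connection. We have seen that asking its completion to have a Levi-Civita connection of its own imposes the vacuum field equations, and nothing more. No action principle was used. The Ricci tensor enters through (\ref{bochner}), as the failure of two infinitesimal steps to commute. It survives because it lies in the part of metric compatibility that a change of connection cannot affect, a part which is absent classically. In this sense Einstein's equation is an anomaly cancellation condition. The same equation $\Ric=0$, and its soliton version in Corollary~\ref{corcases}(3), describe the one-loop fixed points of the sigma model \cite{Fri}. We have not established a direct link between the two.

Our results concern the calculi constructed here and are not a statement about all quantum spacetimes. A twist by commuting Killing fields, for instance, has a Levi-Civita connection for any invariant metric. We have also treated connections on 1-forms only. The natural next questions are which other extensions of $\Omega(M)$ couple the equations to gauge fields and spinors, and whether the obstruction (\ref{obs}) has a counterpart when $M$ itself is noncommutative. Such a counterpart would be a candidate for the quantum Einstein equation.

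\end{document}
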